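# A short proof that the edge relation is distal in graphs of bounded twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybyszewski proved that in ordered graphs with no $t$-mixed minor, the edge relation has a distal cell decomposition with $O(t)$ parameters. We derive this theorem from two short lemmas of linear algebra. The cell of a vertex is given by its adjacencies to two row bases and by upper bounds on two counters. The formulas are explicit and use $4t$ parameters instead of $8t$. The same construction, with $O(d^2)$ parameters, works for all ordered graphs of twin-width at most $d$, including those with large mixed minors.

## 1 Introduction

Twin-width, defined by Bonnet, Kim, Thomassé and Watrigant [2], is closely tied to orderings of adjacency matrices. A class of graphs has bounded twin-width exactly when, for some $t$, each of its graphs has a vertex order in which the adjacency matrix has no $t$-mixed minor. This paper is about using such an order to describe neighborhoods by first-order formulas.

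**Neighborhoods can be isolated with few parameters.** Distality is a model-theoretic notion due to Simon [10], with a combinatorial characterization given in [5, 6]. For the edge relation it asks the following. Given a set $A$ of vertices and a vertex $v$, we must define a set that contains $v$ and whose members all have the same neighborhood in $A$. The formula must come from a fixed finite list, and its parameters must come from $A$. Such sets, called cells, underlie the distal cutting and regularity lemmas [5, 7].

Ordered graphs of bounded twin-width are distal for general reasons. They are monadically NIP [1], hence dp-minimal [3], and ordered dp-minimal structures are distal [10]; see also [4]. That argument does not bound the number of parameters. The main theorem of Przybyszewski [9, Section 5] does, and we give a new proof of it.

**Theorem (Informal version of Theorem 1).** *In ordered graphs with no $t$-mixed minor, the edge relation has a distal cell decomposition defined by explicit formulas with $4t$ parameters.*

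The proof in [9] gives $8t$ parameters. This number is the exponent in the cutting lemma derived there, so that exponent is halved as well.

**Rank replaces corners.** To our knowledge, the proof in [9] is the only earlier one that gives $O(t)$ parameters. It works with corners, which are mixed $2\times2$ submatrices on consecutive rows and columns, and it has four steps:

1. The columns are divided greedily into blocks with corners in many rows.
2. A second greedy division shows that each block contains a definable vertex.
3. Single columns with many corners are shown to be definable by a separate argument.
4. An induction on the rows containing corners shows that, between two consecutive defined vertices, a few rows determine each column.

We keep two ideas from that proof. A fixed set of rows can be complicated on only a few disjoint intervals, which a formula can count. On an uncomplicated interval, a few rows determine the columns.

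The simplification is that a single row basis serves both purposes. We extend an interval from $v$ until the rows of $A$ have rank $2t$ on it, and we take a basis of these rows as parameters. Because the basis *spans*, it determines the columns inside the interval. Because it is *independent*, a bounded counter increases across the interval, and this excludes all vertices beyond it. No corners or block divisions are needed, and no vertex has to be defined.

Some other ingredients are also familiar. Row bases over $\mathbb F_2$ are a standard tool for rank-width [8]. Zones of high rank, or with many distinct rows, are used in [1, 11] to characterize ordered graphs of bounded twin-width.

**Structure of the paper.** Section 2 fixes the definitions, and Section 3 contains the whole proof, which uses no outside result. Section 4 extends it to orders that the theorem of [9] does not cover. Section 5 closes with a question.

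## 2 Preliminaries

### 2.1 Graph and matrix notation

We write $[n]=\{1,\dots,n\}$. An *ordered graph* is a finite simple graph $G=(V,E)$ with a total order $\preceq$ on $V$. An *interval* is a non-empty set of consecutive vertices. For sets or single vertices, $X\prec Y$ means that all of $X$ strictly precedes all of $Y$. The set of neighbors of $v$ in $A\subseteq V$ is $N_A(v)$. For a tuple $\bar b$, the set of neighbors of $v$ among its entries is $N_{\bar b}(v)$.

Let $M$ be the adjacency matrix of $G$, viewed over $\mathbb F_2$, and let $M[X,Y]$ be its restriction to rows $X$ and columns $Y$. A matrix is *mixed* if it has two different rows and two different columns. A *$t$-mixed minor* consists of two partitions of $V$ into intervals, $X_1,\dots,X_t$ and $Y_1,\dots,Y_t$, such that every *zone* $M[X_i,Y_j]$ is mixed. An ordered graph with no such minor is *$t$-mixed free*.

### 2.2 Abstract cell decompositions

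We specialize the definitions of [5, 9] to the formula $E(x,y)$. All formulas are first-order over $\{E,\preceq\}$.

Let $A\subseteq V$ be non-empty. An *abstract cell decomposition* over $A$ is a family of sets, called *cells*, which covers $V$ and such that $N_A(\cdot)$ is constant on each cell. Cells may overlap.

Let $\Psi(x;y_1,\dots,y_k)$ be a finite set of formulas. The edge relation has a *distal cell decomposition weakly definable by $\Psi$* in a class of ordered graphs if the following holds. For every member $(G,\preceq)$ and every non-empty $A\subseteq V$, there is an abstract cell decomposition over $A$ in which each cell has the form
$$\{x\in V : (G,\preceq)\models\psi(x;\bar a)\},\qquad \psi\in\Psi,\quad \bar a\in A^k .$$

## 3 Abstract cell decompositions from row bases

The following is the main theorem of [9], with explicit constants.

**Theorem 1.** *Let $t\ge1$. In the class of all $t$-mixed free ordered graphs, the edge relation has a distal cell decomposition weakly definable by a set $\Psi(x;y_1,\dots,y_{4t})$ of $t^2\,2^{4t}$ formulas.*

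### 3.1 Proof of Theorem 1

We need one definition.

**Definition 2.** Let $\bar b=(b_1,\dots,b_m)$ be a tuple of vertices. An interval $I$ is **$\bar b$-full** if the $m$ rows $M[b_1,I],\dots,M[b_m,I]$ are linearly independent. For a vertex $x$, let $\ell_{\bar b}(x)$ be the largest number of pairwise disjoint $\bar b$-full intervals $I\prec x$. Define $r_{\bar b}(x)$ in the same way using intervals $I\succ x$.

The first lemma bounds these counters. It is the only place where mixed minors appear.

**Lemma 3.** *In a $t$-mixed free ordered graph, no tuple $\bar b\in V^{2t}$ has $t$ pairwise disjoint $\bar b$-full intervals.*

*Proof.* Suppose that $I_1\prec\dots\prec I_t$ are $\bar b$-full. The entries of $\bar b$ are then distinct, so we may assume $b_1\prec\dots\prec b_{2t}$. Two linearly independent vectors are different and are not both constant. Hence $M[\{b_{2i-1},b_{2i}\},I_j]$ is mixed for all $i,j\in[t]$. Partition $V$ into intervals $X_i\supseteq\{b_{2i-1},b_{2i}\}$, and also into intervals $Y_j\supseteq I_j$. Adding rows and columns keeps a matrix mixed, so these partitions form a $t$-mixed minor, a contradiction. ∎

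The second lemma holds in every ordered graph. It deals with the vertices on one side of $v$.

**Lemma 4.** *Let $m\ge1$, let $A\subseteq V$ be non-empty, and let $v\in V$. There is a tuple $\bar b\in A^m$ such that for every $x\succeq v$,*
$$\ell_{\bar b}(x)\le \ell_{\bar b}(v)\ \text{ and }\ N_{\bar b}(x)=N_{\bar b}(v)\quad\Longrightarrow\quad N_A(x)=N_A(v).$$

*Proof.* Let $I$ be the longest interval starting at $v$ for which $M[A,I]$ has rank at most $m$. It exists because $\{v\}$ qualifies. Choose $\bar b\in A^m$ whose rows span the row space of $M[A,I]$, repeating entries if necessary.

Suppose that $x\in I$. Every row of $M[A,I]$ is a linear combination of the rows of $\bar b$. So if columns $x$ and $v$ agree on $\bar b$, they agree on $A$.

Suppose instead that $x\succ I$. Then $I$ does not reach the last vertex. One more column raises the rank by at most one, so by maximality $M[A,I]$ has rank exactly $m$. Its $m$ spanning rows are therefore independent, that is, $I$ is $\bar b$-full. The interval $I$ precedes $x$ and is disjoint from every interval that precedes $v$. Hence $\ell_{\bar b}(x)>\ell_{\bar b}(v)$, and the premise fails. ∎

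*Proof of Theorem 1.* Put $m=2t$. Fix a $t$-mixed free ordered graph, a non-empty set $A\subseteq V$ and a vertex $v$. Lemma 4 gives a tuple $\bar b\in A^m$. Applied to the reversed order, which exchanges $\ell$ and $r$, it gives a tuple $\bar c\in A^m$. Let
$$\Delta_v=\bigl\{x\in V:\ \ell_{\bar b}(x)\le\ell_{\bar b}(v),\ \ r_{\bar c}(x)\le r_{\bar c}(v),\ \ N_{\bar b}(x)=N_{\bar b}(v),\ \ N_{\bar c}(x)=N_{\bar c}(v)\bigr\}.$$
Clearly $v\in\Delta_v$. Every $x\in\Delta_v$ satisfies $N_A(x)=N_A(v)$, by the choice of $\bar b$ if $x\succeq v$ and by the choice of $\bar c$ if $x\preceq v$. Thus $\{\Delta_v:v\in V\}$ is an abstract cell decomposition over $A$.

It remains to write down the formulas. Vectors over $\mathbb F_2$ are independent exactly when no non-empty subfamily sums to zero. So, with $\oplus$ denoting exclusive or, fullness of the interval from $p$ to $q$ is expressed by
$$\mathrm{full}(p,q;\bar y)\ \equiv\ \bigwedge_{\emptyset\ne S\subseteq[m]}\exists w\,\Bigl(p\preceq w\preceq q\ \wedge\ \bigoplus_{h\in S}E(w,y_h)\Bigr).$$
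The condition $\ell_{\bar y}(x)\ge i$ is expressed by
$$L_i(x;\bar y)\ \equiv\ \exists p_1,q_1,\dots,p_i,q_i\,\Bigl(p_1\preceq q_1\prec\dots\prec p_i\preceq q_i\prec x\ \wedge\ \bigwedge_{h\in[i]}\mathrm{full}(p_h,q_h;\bar y)\Bigr).$$
Reversing the order in $L_i$ gives a formula $R_i(x;\bar y)$ expressing $r_{\bar y}(x)\ge i$. Write $E^1$ for $E$ and $E^0$ for $\neg E$. Let $\Psi(x;\bar y,\bar z)$ consist of the formulas
$$\neg L_i(x;\bar y)\ \wedge\ \neg R_j(x;\bar z)\ \wedge\ \bigwedge_{h\in[m]}\bigl(E^{\sigma_h}(x,y_h)\wedge E^{\tau_h}(x,z_h)\bigr)\tag{$*$}$$
for $i,j\in[t]$ and $\sigma,\tau\in\{0,1\}^m$. This set depends only on $t$, and it has $t^2\,2^{4t}$ members with $4t$ parameters each.

By Lemma 3, the numbers $i=\ell_{\bar b}(v)+1$ and $j=r_{\bar c}(v)+1$ lie in $[t]$. Let $\sigma$ and $\tau$ record the adjacencies of $v$ to $\bar b$ and $\bar c$. Then $(*)$, with parameters $\bar b,\bar c$, defines $\Delta_v$. ∎

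### 3.2 The form of the cells

**Remark 5.** The formulas $(*)$ are equivalent to universal ones, and quantifiers cannot be avoided altogether.

To see this, take vertices $a_1\prec\dots\prec a_n\prec x_1\prec\dots\prec x_n\prec v$ and edges $a_ix_i$ for $i\in[n]$. The ones of $M$ lie on two diagonals. Each diagonal meets at most $7$ of the $16$ zones of a $4\times4$ division, so the ordered graph is $4$-mixed free.

Let $A=\{a_1,\dots,a_n\}$. Any $k<n$ parameters from $A$ miss some $a_i$. No quantifier-free formula with these parameters distinguishes $v$ from $x_i$, although $N_A(v)\ne N_A(x_i)$.

## 4 Ordered graphs of bounded twin-width with large mixed minors

Twin-width can also be measured with the order as part of the structure [1, 2]. In a partition of $V$, call two distinct parts $X,Y$ *red neighbors* if at least one of the relations $E$ and $\preceq$ is not constant on $X\times Y$. An ordered graph has *twin-width at most $d$* if one can pass from the partition into singletons to $\{V\}$, merging two parts at a time, so that no part ever has more than $d$ red neighbors.

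Such ordered graphs need not satisfy the hypothesis of Theorem 1. For example, take $[2n]$ with its usual order, and join every two numbers of different parity. Consecutive pairs give an $n$-mixed minor. Yet the twin-width is at most $1$, since we can merge $3,4,5,\dots$ in turn into the part of $1$ or of $2$, according to parity.

Our construction covers these graphs too.

**Theorem 6.** *In the class of ordered graphs of twin-width at most $d$, the edge relation has a distal cell decomposition weakly definable by finitely many formulas of the form $(*)$, with $2(d^2+d+4)$ parameters.*

Only Lemma 3 has to be replaced. We use the standard technique of stopping the sequence of merges at a well-chosen moment, as in [1, 2].

**Lemma 7.** *Let $m=d^2+d+4$. In an ordered graph of twin-width at most $d$, no tuple $\bar b\in V^m$ has $2d+3$ pairwise disjoint $\bar b$-full intervals.*

*Proof.* Suppose that $I_1\prec\dots\prec I_{2d+3}$ are $\bar b$-full. In particular, the entries of $\bar b$ are distinct. Consider the first partition in which some part $P$ contains two entries $b,b'$. Then $P$ contains exactly two entries, and every other part contains at most one.

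By fullness, each $I_j$ contains a vertex $x_j$ adjacent to exactly one of $b,b'$. This vertex lies in $P$ or in a red neighbor of $P$. There are at most $d+1$ such parts, so one of them, say $Q$, contains three vertices $x_i\prec x_j\prec x_l$. Since $x_i\prec I_j\prec x_l$, every part meeting $I_j$ is $Q$ or a red neighbor of $Q$. In particular, at most $d+1$ parts meet $I_j$.

At most $1+d+d(d-1)=d^2+1$ parts are within red distance two of $Q$. Together they contain at most $d^2+2$ entries of $\bar b$. The row of any other entry is constant on each part meeting $I_j$. Restricted to $I_j$, these other rows therefore span a space of dimension at most $d+1$. Hence the rows of $\bar b$ have rank at most $d^2+d+3<m$ on $I_j$, a contradiction. ∎

*Proof of Theorem 6.* Repeat the proof of Theorem 1 with $m=d^2+d+4$ and with $i,j$ ranging over $[2d+3]$ in $(*)$. Use Lemma 7 in place of Lemma 3. ∎

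## 5 Conclusions

Both theorems rest on one property of the adjacency matrix. If no $m$ rows are independent on each of $s$ disjoint intervals, then $s^2\,2^{2m}$ universal formulas with $2m$ parameters give a distal cell decomposition of the edge relation.

The resulting number of parameters is linear in the size of an excluded mixed minor, and quadratic in the twin-width of an arbitrary ordered graph. We do not know whether it has to grow at all. Does an absolute number of parameters suffice, if the formulas themselves may depend on the twin-width?
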